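\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[The strong Centre Conjecture]{The strong Centre Conjecture\\ for $\SL_{12}$, $\Sp_{16}$ and $\SO_{18}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong form of Tits' Centre Conjecture predicts that a closed convex subset of a spherical building is completely reducible or has a centre. We prove it for all buildings whose irreducible factors have type $A_n$ with $n\le 11$, $B_n=C_n$ with $n\le 8$, $D_n$ with $n\le 9$, $E_6$, $F_4$ or $I_2(m)$. For the corresponding semisimple groups it follows that the quasi-state in the criterion of Bate, Martin and R\"ohrle always exists when the subset is not completely reducible. The proof combines Kempf's optimization with a Helly-type theorem and a descent in the weight lattice.
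\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed convex subset of a spherical building $\Delta$, and suppose that some point of $\Sigma$ has no opposite in $\Sigma$. The strong Centre Conjecture says that the automorphisms of $\Delta$ which stabilize $\Sigma$ have a common fixed point in $\Sigma$; see Conjecture \ref{conj:tcc}.

For subcomplexes of thick buildings this is a theorem of M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LRC}, and Ramos-Cuevas \cite{RC}. The convex sets attached to unstable points in Geometric Invariant Theory were treated by Kempf \cite{kempf} and Rousseau \cite{rousseau}. For general convex sets, Balser and Lytchak \cite{BL} proved the conjecture when $\Sigma$ has dimension at most $2$ or radius at most $\pi/2$. In particular, it holds in all buildings of rank at most $3$.

Our starting point is the work of Bate, Martin and R\"ohrle \cite{BMR}. They consider a convex polyhedral subset $\Sigma$ of finite type in the building of a semisimple group $G$, and show that $\Sigma$ has a $G$-centre precisely when there is a suitable invariant \emph{quasi-state} \cite[Thm.\ 4.5]{BMR}. Their theorem leaves open whether such a quasi-state exists. Ramos-Cuevas developed a related criterion in terms of convex functions \cite{RC2}, and the conjecture is discussed further in \cite{edifices}.

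The main result of this paper, Theorem \ref{thm:main}, proves the conjecture for every closed convex subset of every building whose irreducible factors are among
\begin{equation}\label{eq:list}
A_n\ (n\le 11),\qquad B_n=C_n\ (n\le 8),\qquad D_n\ (n\le 9),\qquad E_6,\qquad F_4,\qquad I_2(m).
\end{equation}
The number of factors is arbitrary, $\Sigma$ need not be polyhedral, and the point we find is fixed by all isometries of $\Sigma$. For groups of these types we deduce that the condition in \cite[Thm.\ 4.5]{BMR} is satisfied whenever $\Sigma$ is not completely reducible (Corollary \ref{cor:states}). We do not prove the conjecture in general; the types which our argument does not reach are listed in Section \ref{sec:ext}.

Here is the idea. Kempf's construction produces a centre from any invariant set of points which lies well inside a hemisphere. So if there is no centre, each orbit contains a finite weighted set which is semistable, in the sense of Kapovich, Leeb and Millson \cite{KLM}. We attach to $\Sigma$ a finite reflection group and an integer $\kappa$, which plays two roles. It bounds the size of these semistable sets (Theorem \ref{thm:helly}), and $\Sigma$ contains a simplex with $\kappa$ vertices from the Coxeter complex of the reflection group (Proposition \ref{prop:face}). If $\kappa$ is large, this simplex has a short vertex. If $\kappa$ is small, the semistable sets contain very obtuse pairs, whose sums are short. For the types in \eqref{eq:list}, both alternatives lead to a contradiction.

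Section \ref{sec:prelims} fixes notation and constructs the reflection group. Section \ref{sec:max} establishes the two properties of $\kappa$. In Section \ref{sec:minimal} we show that a counterexample of least dimension has an irreducible reflection group, and that $\kappa\ge5$ if this group is crystallographic. Up to this point the type of the building is unrestricted. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:ext} returns to quasi-states.

\section{Preliminaries}\label{sec:prelims}

\subsection{Vector buildings}
Let $\Delta$ be a spherical building with Weyl group $W$, carrying its usual CAT(1) metric \cite[Sec.\ 3]{KL}. The \emph{vector building} $V$ is the Euclidean cone over $\Delta$. It is a complete CAT(0) space. Its apartments are Euclidean vector spaces, and we take its chambers and faces to be closed cones. Each chamber is canonically identified with a model chamber for $W$. If $y$ is close enough to a given point $x$, then every face containing $y$ contains $x$.

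For $x,y\in V$ we compute $\ip xy$ and $x+y$ in any apartment containing both points. Thus $x+y$ is twice the midpoint of $x$ and $y$. Addition is commutative but in general not associative, and $x\mapsto x+y$ is $1$-Lipschitz by convexity of the metric. We write $f_x$ for the function $\ip x\cdot$.

The retraction onto an apartment with centre a chamber $c$ is $1$-Lipschitz, and it preserves norms and inner products with points of $c$. Hence it does not decrease inner products. It follows that $f_x$ is $|x|$-Lipschitz and is linear on each chamber. Choosing $c$ to contain $x+x'$, in an apartment containing $x$ and $x'$, we also obtain
\begin{equation}\label{eq:concave}
\ip{x+x'}y\ \ge\ \ip xy+\ip{x'}y .
\end{equation}
So each $f_y$ is concave. We shall use the following compactness property \cite[Thm.\ 14]{monod}.
\begin{itemize}
\item[(C)] A family of bounded closed convex subsets of $V$ has a common point provided that each finite subfamily has one.
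\end{itemize}

\subsection{The strong Centre Conjecture}
Let $\Sigma\subseteq\Delta$ be closed and convex, and let $C\subseteq V$ be the closed convex cone over it. We call $x\in C$ \emph{unopposed} if $x+y\ne0$ for all $y\in C$, and \emph{opposed} otherwise. Let $U$ be the set of unopposed points; note that $0\notin U$. One says that $\Sigma$ is \emph{completely reducible} if $U=\varnothing$. Let $\Gamma$ be the isometry group of $\Sigma$, acting on $C$. A \emph{centre} of $C$ is a non-zero point of $C$ fixed by $\Gamma$.

\begin{conj}\label{conj:tcc}
If $U\neq\varnothing$, then $C$ has a centre.
\end{conj}

Since $\Aut\Delta$ acts by isometries, this contains the real case of \cite[Conj.\ 2.10]{BMR}. Call $C$ \emph{wide} if there is no $v\in C\setminus\{0\}$ with $f_v\ge0$ on $C$. Put $d=\dim C=\dim\Sigma+1$; this is the largest dimension of the intersection of $C$ with an apartment. We need two results of Balser and Lytchak \cite[Thm.\ 1.1, Prop.\ 1.4]{BL}.

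\begin{thm}\label{thm:BL}
Conjecture \ref{conj:tcc} holds if $d\le3$, and also if $C$ is not wide.
\end{thm}

\begin{lem}\label{lem:ideal}
If $x\in U$ and $x'\in C$, then $x+x'\in U$.
\end{lem}

\begin{proof}
Put $w=x+x'$, and suppose that $w+y=0$ with $y\in C$. For small $\epsilon>0$ the point $w_1=(1-\epsilon)x+x'$ shares a chamber with $w$. Put $p=w_1+y\in C$. In an apartment containing this chamber and $y$ we see that $|p|=\epsilon|x|$ and $p+w=w_1$. By \eqref{eq:concave}, $\ip px\le\ip{w_1}x-\ip wx=-\epsilon|x|^2$. Hence $x+\epsilon^{-1}p=0$, a contradiction.
\end{proof}

\subsection{Instability}
The next two lemmas are versions of Kempf's optimization \cite[Sec.\ 2]{kempf}; compare also \cite[Sec.\ 2]{RC2}.

\begin{lem}\label{lem:grad}
Let $g\colon C\to\RR$ be continuous, concave and positively homogeneous. Then there is $v\in C$ with $g\le f_v$ on $C$. In particular, this applies to $g=f_u$ for any $u\in V$.
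\end{lem}

\begin{proof}
The function $g(x)-\frac12|x|^2$ is bounded above. By considering midpoints one sees that a maximizing sequence is Cauchy. Let $v$ be its limit. For $y\in C$ and $t>0$, comparison of $v$ with $v+ty$ gives $tg(y)\le t\ip vy+\frac12t^2|y|^2$. Now let $t\to0$.
\end{proof}

We call $Y\subseteq C$ \emph{unstable} if there is $v\in C$ with $f_v>0$ on $Y$.

\begin{lem}\label{lem:kempf}
Let $Y\subseteq C$ be non-empty, with finite image in the model chamber. Suppose that all finite subsets of $Y$ are unstable. Then $Y$ is unstable, and its stabilizer in $\Gamma$ fixes a non-zero point of $C$.
\end{lem}

\begin{proof}
The restrictions of the $f_y$, $y\in Y$, to the chambers of $V$ give only finitely many linear forms on the model chamber. So there is a constant $L$ such that, for each finite subset of $Y$, some $u\in V$ with $|u|\le L$ satisfies $f_u\ge1$ on that subset. By (C), one $u$ works for all of $Y$. By Lemma \ref{lem:grad}, the closed convex set $\{v\in C\mid f_v\ge1\text{ on }Y\}$ is non-empty. Its unique shortest element is the required fixed point.
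\end{proof}

\subsection{The Weyl group of a convex cone}
The following construction is an analogue for convex sets of the passage from a spherical building to its thick structure, cf.\ \cite[Sec.\ 3]{KL}.

Call a chamber $c$ \emph{full} if $C\cap c$ has dimension $d$, and in this case let $E_c$ be the linear span of $C\cap c$. If an apartment $A$ contains $c$, then the convex set $C\cap A$ lies in $E_c$ and is covered by the full chambers of $A$. Hence every point of $C$ lies in a full chamber, and any two points of $C$ lie in an apartment containing a full chamber.

The retraction with centre a full chamber $c$ restricts to a map $\rho_c\colon C\to E_c$. It is characterized by the identity $\ip x{\rho_c y}=\ip xy$ for $x\in C\cap c$. A $1$-Lipschitz map to Euclidean space which preserves the distance between two points also preserves their midpoint. Therefore
\begin{equation}\label{eq:flat}
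\ip{\rho_cx}{\rho_cy}\ge\ip xy,\quad\text{and equality implies}\quad\rho_c(x+y)=\rho_cx+\rho_cy .
\end{equation}
If $c'$ is also full, then $\rho_c$ agrees on $C\cap c'$ with a linear isometry $t_{cc'}\colon E_{c'}\to E_c$. In any apartment containing $c$ and $c'$ this isometry is the identity.

\begin{defn}
Fix a full chamber $c_0$, and put $E=E_{c_0}$ and $\rho=\rho_{c_0}$. The \emph{Weyl group of $C$} is the subgroup $W_C$ of $O(E)$ consisting of all products $t_{c_0c_1}t_{c_1c_2}\cdots t_{c_mc_0}$. The \emph{type} of $x\in C$ is the orbit $W_C\,\rho(x)$; we also refer to any vector in this orbit as the type of $x$.
\end{defn}

We identify each $E_c$ with $E$ by means of $t_{c_0c}$. Then $\rho_c(x)$ represents the type of $x$ for every full $c$. Working in an apartment containing $x$, $y$ and a full chamber, we obtain:
\begin{itemize}
\item[(T)] For $x,y\in C$ there are representatives $\lambda,\lambda'\in E$ of their types such that $\ip xy=\ip\lambda{\lambda'}$ and $x+y$ has type $\lambda+\lambda'$.
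\end{itemize}

\begin{lem}\label{lem:weyl}
\begin{itemize}
\item[(i)] $W_C$ is a finite reflection group. It is induced on $E$ by a subgroup of $W$ which stabilizes $E$.
\item[(ii)] Each $\gamma\in\Gamma$ acts on types as an element of the normalizer of $W_C$ in $O(E)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). When all chambers are identified with the model chamber, each $t_{cc'}$ becomes the restriction of an element of $W$. This gives the second assertion. The group $W_C$ is generated by the elements $t_{c_0c'}t_{c'c}t_{cc_0}$. If $C\cap c\cap c'$ has dimension at least $d-1$, such an element fixes a hyperplane pointwise, so it is trivial or a reflection. In general, take an apartment $A$ containing $c$ and $c'$. A generic segment in $C\cap A$ gives a chain of full chambers of $A$ from $c$ to $c'$ in which consecutive members meet in this way. The element belonging to $(c,c')$ is the product of the elements belonging to consecutive pairs.

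(ii). Let $c$ be full. Choose $x$ in the relative interior of $C\cap c$ so that the smallest face containing $\gamma x$ has the largest possible dimension. Then $\gamma$ maps a neighbourhood of $x$ in $C\cap c$ into this face, and so into a full chamber $c^\gamma$. On this neighbourhood $\gamma$ agrees with a linear isometry $\gamma_c\colon E_c\to E_{c^\gamma}$. As $\gamma$ preserves inner products, $\gamma_c\rho_c=\rho_{c^\gamma}\gamma$. Hence $\gamma_ct_{cc'}=t_{c^\gamma c'^\gamma}\gamma_{c'}$, and $t_{c_0c_0^\gamma}\gamma_{c_0}$ is the required element.
\end{proof}

\section{Maximal points and optimality}\label{sec:max}

Throughout this section $C$ is wide and $U\ne\varnothing$. Instead of optimizing one function, we optimize all the functions $f_y$, $y\in C$, at once.

\begin{defn}
For $x,z\in C$ we write $z\succeq x$ if $f_z\ge f_x$ on $C$. We call $z$ \emph{maximal} if $z'\succeq z$ implies $z'=z$.
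\end{defn}

Fix a basis $B\subseteq C\cap c_0$ of $E$, and let $o$ be its sum. The values of $f_x$ on $B$ are linear coordinates of $\rho(x)$, so they determine $|x|$. Consequently
\begin{equation}\label{eq:rigid}
z'\succeq z\ \text{ and }\ f_{z'}(o)=f_z(o)\quad\Longrightarrow\quad z'=z .
\end{equation}
Indeed, $f_{z'}=f_z$ on $B$, so $|z'|=|z|$, while $\ip{z'}z\ge|z|^2$.

For a finite set $T\subseteq C$ we put
\[
K_T=\{t\in\RR^T\mid t\le f_x|_T\text{ for some }x\in C\}.
\]
This cone is convex by \eqref{eq:concave}. By Lemma \ref{lem:grad} we may let $x$ range over $V$ in its definition. On each chamber, $x\mapsto f_x|_T$ is one of finitely many linear maps. So $K_T$ is a closed polyhedral cone.

\begin{lem}\label{lem:T}
There is a finite set $T$ with $B\subseteq T\subseteq C$ such that $K_T\cap\RR_{\ge0}^T=\{0\}$. The same then holds for every larger finite subset of $C$.
\end{lem}

\begin{proof}
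It suffices to find a finite $T\supseteq B$ such that no $v\in C\setminus\{0\}$ has $f_v\ge0$ on $T$. Suppose there is none. There is a constant $L$ such that $|v|\le L$ whenever $f_v\ge0$ on $B$ and $f_v(o)=1$. So all the sets $\{v\in C\mid f_v|_T\ge0,\ f_v(o)\ge1,\ |v|\le L\}$ are non-empty. By (C) they have a common point, so $C$ is not wide.
\end{proof}

For such $T$, every set $\{t\in K_T\mid t\ge t_0\}$ is compact. It follows that the closed convex set
\[
D_\epsilon(x)=\{z\in C\mid \ip zy\ge\ip xy-\epsilon|y|\text{ for all }y\in C\}
\]
is bounded, for all $x\in C$ and $\epsilon\ge0$.

\begin{lem}\label{lem:dense}
Unopposed maximal points exist, and they are dense in the set of all maximal points.
\end{lem}

\begin{proof}
Let $x\in U$. By (C), $f_o$ attains its maximum on $D_0(x)$, at $z$ say. By \eqref{eq:rigid}, $z$ is maximal. From $\ip zx\ge|x|^2$ we get $|z|\ge|x|$. If $z+y=0$ with $y\in C$, then
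\[
-|z|^2=\ip zy\ge\ip xy\ge-|x||z|\ge-|z|^2,
\]
so $x$ is opposite to a multiple of $y$. This is impossible, so $z\in U$.

Now let $z$ be any maximal point, and let $u\in U$ be a unit vector. By Lemma \ref{lem:ideal} and the previous paragraph, for each $\epsilon>0$ there is an unopposed maximal point $z_\epsilon\succeq z+\epsilon u$. It lies in $D_\epsilon(z)$. The sets $D_\epsilon(z)$ decrease to $\{z\}$, so (C) gives $\limsup f_{z_\epsilon}(o)\le f_z(o)$ as $\epsilon\to0$. Also $\liminf f_{z_\epsilon}(y)\ge f_z(y)$ for all $y\in C$. Hence $f_{z_\epsilon}\to f_z$ on $B$, so $|z_\epsilon|\to|z|$. Taking $y=z$ shows that $z_\epsilon\to z$.
\end{proof}

The reflecting hyperplanes of $W_C$ cut $E$ into cones, whose closures we call \emph{$W_C$-faces}. The next result says that $C$ contains the whole $W_C$-face of each maximal point.

\begin{prop}\label{prop:face}
Let $z$ be maximal, let $c$ be a full chamber containing $z$, and let $\tau\subseteq E_c$ be the smallest $W_C$-face containing $z$. For each $u\in\tau$ there is $\hat u\in C$ with
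\[
\ip{\hat u}y=\ip u{\rho_cy}\qquad\text{for all }y\in C.
\]
Moreover:
\begin{itemize}
\item[(i)] $\rho_c(\hat u+y)=u+\rho_cy$ for all $y\in C$;
\item[(ii)] $\widehat{u+u'}$ is opposed if and only if both $\hat u$ and $\hat u'$ are opposed.
\end{itemize}
\end{prop}

\begin{proof}
We first show that $g_u=\ip u{\rho_c(\cdot)}$ is concave for $u\in\tau$. Let $A$ be an apartment containing a full chamber. On $C\cap A$ the map $\rho_c$ is continuous and piecewise linear, so it suffices to consider two pieces $P,P'$ which meet in codimension one. Say $\rho_c$ is given on $P$ by the linear isometry $t$. On $P'$ it is given either by $t$, in which case there is nothing to prove, or by $s_\alpha t$. Here $s_\alpha\in W_C$ is the reflection in the hyperplane spanned by $t(P\cap P')$, and $\alpha$ is the unit normal on the side of $t(P')$. In the latter case
\[
g_u(y)=\ip u{ty}-2\ip u\alpha\max\{\ip\alpha{ty},0\}\qquad(y\in P\cup P').
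\]
So the condition for concavity is $\ip u\alpha\ge0$. It holds for $u=z$, because $g_z=f_z$. Hence it holds for all $u\in\tau$.

Given $u\in\tau$, choose $\epsilon>0$ with $z-\epsilon u\in\tau$. Lemma \ref{lem:grad} gives $v,v'\in C$ with $f_v\ge g_{\epsilon u}$ and $f_{v'}\ge g_{z-\epsilon u}$. Then $f_{v+v'}\ge f_v+f_{v'}\ge f_z$ on $C$. As $z$ is maximal, $v+v'=z$ and all these inequalities are equalities. We put $\hat u=\epsilon^{-1}v$.

Taking $y\in C\cap c$ shows that $\rho_c\hat u=u$, and (i) now follows from \eqref{eq:flat}. If $x\in C$ and $\rho_cx=u$, then $\ip{\hat u}x=|\hat u|^2=|x|^2$, so $x=\hat u$. In particular $\widehat{u+u'}=\hat u+\hat u'$, and the ``only if'' part of (ii) follows from Lemma \ref{lem:ideal}. Conversely, suppose that $\hat u$ is opposed and that $\hat u'+y=0$ with $y\in C$. By (i), $\rho_cy=-u'$, and so $\widehat{u+u'}+y=\hat u$. By Lemma \ref{lem:ideal}, $\widehat{u+u'}$ is opposed.
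\end{proof}

For the rest of this section we assume that $W_C$ fixes no non-zero vector. Let $\omega_1,\dots,\omega_d$ span the edges of a Weyl chamber of $W_C$.

\begin{defn}
We let $\kappa$ be the largest dimension of the face $\tau$ in Proposition \ref{prop:face}, as $z$ runs over the maximal points. We let $\Theta\subseteq E$ be the union of the types of the unopposed points.
\end{defn}

\begin{cor}\label{cor:IJ}
There are sets $\varnothing\ne J\subseteq I\subseteq\{1,\dots,d\}$, with $|I|=\kappa$, such that $\Theta$ contains every vector $\sum_{i\in I}n_i\omega_i$ in which the $n_j$, $j\in J$, are non-negative and not all zero.
\end{cor}

\begin{proof}
The dimension of $\tau$ is a lower semicontinuous function of $z$. By Lemma \ref{lem:dense}, it equals $\kappa$ for some unopposed maximal $z$. The assertion does not depend on the choice of Weyl chamber, so we may assume that $\tau$ is spanned by the $\omega_i$, $i\in I$. Let $J$ consist of those $j\in I$ for which $\hat\omega_j$ is unopposed. It is non-empty by Proposition \ref{prop:face}(ii). A vector as in the statement has the form $u-u'$, where $u,u'\in\tau$, $\hat u\in U$, and $\hat u'+y=0$ for some $y\in C$. Then $\hat u+y$ is unopposed and has type $u-u'$.
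\end{proof}

\begin{defn}
A \emph{semistable system of size $s$} consists of distinct points $y_1,\dots,y_s\in U$ and weights $\mu_1\ge\dots\ge\mu_s>0$ with sum $1$, such that
\[
F(w):=\sum_i\mu_i\ip w{y_i}\le0\qquad\text{for all }w\in C .
\]
\end{defn}

This is the notion of semistability for weighted configurations used in \cite{KLM}.

\begin{thm}\label{thm:helly}
Every finite subset of $U$ which is not unstable supports a semistable system of size at most $\kappa$.
\end{thm}

\begin{proof}
Pass to a minimal subset $Y=\{y_1,\dots,y_s\}$ which is not unstable. The convex cone $K_Y$ misses the open positive orthant. A separating functional provides the weights, after we discard any that vanish. It remains to prove that $s\le\kappa$.

For each $j$ choose $v_j\in C$ with $\ip{v_j}{y_i}>0$ for all $i\ne j$. After adding a short unopposed vector, we may assume that $v_j\in U$. On the simplex $S=\{p\in\RR^s_{\ge0}\mid\sum p_i=1\}$ define
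\[
\phi(p)=\bigl(\cdots(p_1v_1+p_2v_2)+\cdots\bigr)+p_sv_s .
\]
This map is continuous, and it never vanishes, by Lemma \ref{lem:ideal}. By \eqref{eq:concave}, $\ip{\phi(p)}{y_i}>0$ on the facet $S_i=\{p_i=0\}$. As $\phi(S)$ is compact, we can choose $T\supseteq Y$ as in Lemma \ref{lem:T} so that each $f_{\phi(p)}$ is positive somewhere on $T$.

Define $m\colon K_T\to K_T$ by taking the coordinates in turn and increasing each as far as possible within $K_T$. Each increment is a minimum of finitely many linear forms, so $m$ is continuous. Since $K_T$ is closed under decreasing coordinates, $m(t)$ is a maximal element of $K_T$ for the coordinatewise order. Hence $m(t)=f_z|_T$ for some $z\in C$, and $z$ is maximal by \eqref{eq:rigid}. By Proposition \ref{prop:face}, $f_z$ is a linear combination of at most $\kappa$ functions $f_w$, where each $w$ has the type of some $\omega_i$. By (T), such functions have only finitely many restrictions to $T$. So $m(K_T)$ lies in a finite union of subspaces of dimension at most $\kappa$.

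The vector $m(f_{\phi(p)}|_T)$ is non-zero. Scale it to unit length, and let $h(p)\in\RR^s$ be its restriction to $Y$. Then $h$ is continuous, and $h(S)$ has Hausdorff dimension at most $\kappa-1$. There is $\epsilon>0$ with $h_i\ge2\epsilon$ on $S_i$ for each $i$. As $Y$ is not unstable, $\min_ih_i\le0$ on $S$.

Let $a\in(-\epsilon,\epsilon)^s$. The closed sets
\[
X_i=\{p\in S\mid h_i(p)-a_i=\min_j(h_j(p)-a_j)\}
\]
cover $S$, and $X_i\cap S_i=\varnothing$. By the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}, they have a common point. Thus $a\in h(S)+\RR(1,\dots,1)$. This last set has dimension at most $\kappa$ and contains an open subset of $\RR^s$, so $s\le\kappa$.
\end{proof}

\section{Minimal counterexamples}\label{sec:minimal}

In this section $\Delta$ is any spherical building in which Conjecture \ref{conj:tcc} fails, and $C\subseteq V$ is a counterexample with $d$ as small as possible. By Theorem \ref{thm:BL}, $C$ is wide and $d\ge4$.

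\begin{lem}\label{lem:index2}
No subgroup of index at most $2$ in $\Gamma$ fixes a non-zero point of $C$.
\end{lem}

\begin{proof}
Otherwise $\Gamma$ has an orbit $\{v,v'\}$ of size $2$. The point $v+v'$ is fixed, so it is zero, and $f_v+f_{v'}\le0$ by \eqref{eq:concave}. Hence both functions vanish on the $\Gamma$-stable closed convex cone
\[
C'=\{x\in C\mid \ip vx\ge0,\ \ip{v'}x\ge0\}.
\]
Since $\rho_cv\ne0$ for every full $c$, we have $\dim C'<d$. Take $u\in U$. For small $\epsilon>0$ the point $x=v+\epsilon u$ shares a chamber with $v$, so it lies in an apartment with $v$ and $v'$. For a suitable $t>0$, the unopposed point $x+tv'$ lies in $C'$. By minimality $C'$ has a centre, and this is a centre of $C$, a contradiction.
\end{proof}

\begin{prop}\label{prop:irred}
The reflection group $W_C$ is irreducible of rank $d$.
\end{prop}

\begin{proof}
Write $E=E_0\oplus E_1\oplus\dots\oplus E_r$, where $E_0$ is the fixed space of $W_C$ and the other summands belong to its irreducible factors. By (T), the sets $C_i=\rho^{-1}(E_i)$ are mutually orthogonal closed convex cones. By Lemma \ref{lem:weyl}(ii), $\Gamma$ permutes them.

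Let $z$ be an unopposed maximal point, with face $\tau$. Its components $z_i\in E_i$ lie in $\tau$, and so does $-z_0$. By Proposition \ref{prop:face}(ii), $\hat z_0$ is opposed, and therefore $\hat z_i\in C_i$ is unopposed for some $i\ge1$.

Suppose that $E_i\ne E$. Then $\dim C_i<d$, so $C_i$ has a centre $v$. The orbit $\Gamma v$ meets each $C_j$ at most once, so it is a finite set of mutually orthogonal points. By \eqref{eq:concave}, their sum in any order has positive inner product with each of them. Lemma \ref{lem:kempf} now gives a centre of $C$, a contradiction.
\end{proof}

So $W_C$ is either of type $H_4$ or crystallographic. \emph{For the rest of this section we assume that it is crystallographic}, and we take the $\omega_i$ to be fundamental weights, numbered as in \cite{bourbaki}.

\begin{lem}\label{lem:system}
Let $R\subseteq\Theta$ be a non-empty finite union of types which is stabilized by a subgroup of index at most $2$ in $\Gamma$. Then there is a semistable system of size at most $\kappa$ whose points have types in $R$.
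\end{lem}

\begin{proof}
Apply Lemmas \ref{lem:kempf} and \ref{lem:index2} to the set of all unopposed points with type in $R$. Some finite subset is not unstable, and Theorem \ref{thm:helly} applies to it.
\end{proof}

\begin{thm}\label{thm:five}
We have $\kappa\ge5$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the weight lattice. It meets $\Theta$, by Corollary \ref{cor:IJ}. Let $R$ be the set of shortest vectors in $\Lambda\cap\Theta$, and rescale $\Lambda$ so that they have squared length $2$. By Lemma \ref{lem:weyl}(ii), $\Gamma$ acts on types through automorphisms of the Coxeter diagram. These preserve $\Lambda$, except in type $F_4$, where there are just two of them. So Lemma \ref{lem:system} gives a semistable system of size $s\le\kappa$ with types in $R$. Clearly $s\ge2$. Suppose that $s\le4$.

If $w\in C$ has type in $\Lambda$, then $w+y_i$ has type in $\Lambda\cap\Theta$. Hence
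\begin{equation}\label{eq:short}
\ip w{y_i}\ge-\tfrac12|w|^2 .
\end{equation}
Take $w=y_1+y_2$ and put $\ell=\frac12|w|^2\ge1$. Then $\ip w{y_1}=\ip w{y_2}=\ell$, so
\[
0\ge F(w)\ge\ell\Bigl(\mu_1+\mu_2-\sum_{i>2}\mu_i\Bigr)\ge0 .
\]
Thus $s=4$, all the weights are equal, and $\ip w{y_3}=\ip w{y_4}=-\ell$.

The point $x=w+y_3$ therefore has squared length $2$, and $\ip x{y_3}=2-\ell$. By \eqref{eq:concave} and \eqref{eq:short}, its inner products with $y_1$, $y_2$, $y_4$ are at least $\ell-1$, $\ell-1$, $-1$, respectively. So $0\ge4F(x)\ge\ell-1$. Hence $\ell=1$, and all these bounds are attained. Write $\Phi(v)=(\ip v{y_i})_{i=1}^4$. We have shown that
\[
\Phi(w)=(1,1,-1,-1),\qquad\Phi(x)=(0,0,1,-1).
\]
Since the weights are equal, the same argument applies to $w'=y_1+y_4$ and $x'=w'+y_3$. It gives
\[
\Phi(w')=(1,-1,-1,1),\qquad\Phi(x')=(0,-1,1,0).
\]
By \eqref{eq:concave} and the inequality $F\le0$, the map $\Phi$ is additive on the zero set of $F$. So the points $p=w+w'$, $q=x+w'$ and $q'=w+x'$ satisfy
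\[
\Phi(p)=(2,0,-2,0),\qquad\Phi(q)=(1,-1,0,0),\qquad\Phi(q')=(1,0,0,-1).
\]
Both $q$ and $q'$ are within distance $|y_3|=\sqrt2$ of $p$, and $q\ne q'$. Thus their midpoint is at distance less than $\sqrt2$ from $p$. But the $\sqrt2$-Lipschitz function $f_{y_3}$ takes the value $0$ at this midpoint and $-2$ at $p$. This is a contradiction.
\end{proof}

In particular $d\ge5$, so the Coxeter diagram has at most two automorphisms. Hence \emph{Lemma \ref{lem:system} applies to each single type in $\Theta$.}

Points of root type are important in the proofs for subcomplexes \cite{LRC,RC,MW}. We treat them by adapting the maximality argument from Jacobson's theorem on weakly closed sets of nilpotent operators \cite[Ch.\ II]{jacobson}.

\begin{prop}\label{prop:roots}
Let $R\subseteq E$ be a $W_C$-orbit which is a simply laced root system. Then $R\cap\Theta=\varnothing$.
\end{prop}

\begin{proof}
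Suppose otherwise. Scale the roots to have squared length $2$, and let $M$ be the set of unopposed points of type $R$. By (T), inner products in $M$ are integers at least $-1$, and $x+y\in M$ whenever $x,y\in M$ and $\ip xy=-1$. By Lemma \ref{lem:kempf} and Zorn's lemma, $M$ has a maximal unstable subset $S$; say $f_v>0$ on $S$. By Lemma \ref{lem:system}, $S\ne M$.

The function $f_v$ takes finitely many values on $M$. Choose $y\in M\setminus S$ with $f_v(y)$ as large as possible. If $x\in S$ and $\ip xy=-1$, then $f_v(x+y)>f_v(y)$, so $x+y\in S$.

Put $v_t=v+ty$ for $t\ge0$. As $x$ runs over $S$, only finitely many different functions $t\mapsto\ip{v_t}x$ occur. While they are all positive we have $\ip{v_t}y\le0$, by maximality of $S$. So there is a first time $t_0>0$ at which one of them vanishes, say for $x\in S$, and $\ip{v_{t_0}}y\le0$. In an apartment containing $v$, $y$ and a full chamber, choose a full chamber $c$ which contains $v_t$ for all $t$ in some interval $[t_0-\epsilon,t_0]$.

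On this interval $\ip{v_t}x$ has slope $\ip{\rho_cy}{\rho_cx}$, which must be a negative integer. By \eqref{eq:flat}, this slope and $\ip xy$ both equal $-1$, and $\rho_c(x+y)=\rho_cx+\rho_cy$. So $\ip{v_t}{x+y}$ has slope $1$ on the interval, and it is at most $0$ at $t_0$. It is therefore negative just before $t_0$. Since $x+y\in S$, this contradicts the choice of $t_0$.
\end{proof}

\section{The Centre Conjecture in small rank}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Delta$ be a spherical building each of whose irreducible factors has type
\[
A_n\ (n\le 11),\qquad B_n=C_n\ (n\le 8),\qquad D_n\ (n\le 9),\qquad E_6,\qquad F_4\quad\text{or}\quad I_2(m).
\]
Let $\Sigma$ be a closed convex subset of $\Delta$ which is not completely reducible. Then some point of $\Sigma$ is fixed by every isometry of $\Sigma$.
\end{thm}

Suppose that the theorem fails for $\Delta$, and let $C$ be a minimal counterexample as in Section \ref{sec:minimal}. We first determine the possibilities for $W_C$, and then exclude them in turn.

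\begin{lem}\label{lem:types}
The type of $W_C$ occurs in the list \eqref{eq:list}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:weyl}(i), the kernel of the projection from $E$ to each irreducible factor of the apartment is $W_C$-stable. So one of these projections is injective, by Proposition \ref{prop:irred}. Thus $W_C$ is a subquotient of one irreducible factor $W'$ of $W$, and $4\le d\le\operatorname{rank}W'$. We must exclude $B_d$ with $d\ge9$, $D_d$ with $d\ge10$, $E_7$, $E_8$ and $H_4$.

In the first two cases $2^{16}$ divides $|W_C|$, but it does not divide $|W'|$. In types $E_7$ and $E_8$ the simple group $\Sp_6(2)$ is a subquotient of $W_C$, and $W'$ is classical. So $\Sp_6(2)$ is a subquotient of the symmetric group $S_{12}$. A chain of point stabilizers then yields a proper subgroup of $\Sp_6(2)$ of index at most $12$, whereas the least such index is $28$.

In type $H_4$ the order of $W_C$ is divisible by $25$, which forces $W'\subseteq S_{12}$. Then some group $H$ of even permutations of $12$ letters maps onto the derived group of $W_C$, which contains $-1$. A Sylow $5$-subgroup $P$ of $H$ is generated by two disjoint $5$-cycles, so it is its own centralizer in $H$. The kernel of the map has order prime to $5$, so the image of $P$ is self-centralizing too. This is impossible, since $-1$ centralizes it.
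\end{proof}

So all of Section \ref{sec:minimal} applies, and $5\le\kappa\le d$. This already excludes $F_4$. We use (T) and Lemma \ref{lem:ideal} freely from now on: a sum involving an unopposed point has its type in $\Theta$.

\subsection{Weighted graphs}
We shall draw graphs on the points of a semistable system. The \emph{weight} of a set of points, and in particular of an edge, is the sum of the weights $\mu_i$ of its members. We write $t=\mu_1$, and $\nu$ for the weight of the set of neighbours of $y_1$.

\begin{lem}\label{lem:graph}
Suppose that the system has size at most $K$, and that each edge has weight at most $e<2/K$. Then $y_1$ has fewer than $K/2$ neighbours, each of weight at most $e-t<1/K$.
\end{lem}

\begin{proof}
The bound on the weights holds because $t\ge1/K$. If there were $p\ge K/2$ neighbours, we would have
\[
1\le p(e-t)+(K-p)t=(K-p)e+(2p-K)(e-t)<1. \qedhere
\]
\end{proof}

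\subsection{Type $A_{n-1}$ with $n\le12$}\label{sub:A}
We identify $E$ with $\RR^n$ modulo the constant vectors. The orbit of $\omega_a$ consists of the indicator vectors of the $a$-element subsets. If $x$ and $y$ have types $\omega_a$ and $\omega_b$, then
\[
\ip xy=j(x,y)-ab/n,
\]
where $j(x,y)$ is the size of an intersection of two such subsets. If $j(x,y)=0$, then $x+y$ has type $\omega_{a+b}$, where $\omega_n=0$. In this case \eqref{eq:concave} gives $j(x+y,\cdot)\ge j(x,\cdot)+j(y,\cdot)$. If $a+b=n$ and $j(x,y)\le1$, then $x+y$ is zero or of root type. So Proposition \ref{prop:roots} shows that
\begin{equation}\label{eq:compl}
j(x,y)\ge2\qquad\text{if $a+b=n$ and $y\in U$.}
\end{equation}
For a semistable system of type $\omega_a$ and a point $w\in C$ of type $\omega_b$, the inequality $F(w)\le0$ reads
\begin{equation}\label{eq:A}
\sum_i\mu_i\,j(w,y_i)\le ab/n .
\end{equation}

Let $\mathcal A=\{a\mid\omega_a\in\Theta\}$. All our arguments have duals under $a\mapsto n-a$.

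\smallskip\noindent
\emph{Step 1: $|\mathcal A|\ge\kappa$.}
Take $J\subseteq I$ as in Corollary \ref{cor:IJ}. Cutting $\{1,\dots,n\}$ after each element of $I$ gives blocks $X_0,\dots,X_\kappa$. Call a maximal sequence of blocks joined by cuts from $J$ a \emph{run}. By the corollary, $\Theta$ contains every vector which is constant on blocks, non-increasing along each run, and non-constant on some run. Choose a run $X_p,\dots,X_q$ with $p<q$. List first $X_p,\dots,X_{q-1}$, then the blocks outside this run in their natural order, and finally $X_q$. The $\kappa$ proper non-empty initial segments of this list have indicator vectors in $\Theta$.

\smallskip\noindent
\emph{Step 2: $1,n-1\notin\mathcal A$.}
For a system of type $\omega_1$, \eqref{eq:A} with $w=y_1$ gives $t\le1/n$. So its size is at least $n>\kappa$, contrary to Lemma \ref{lem:system}.

\smallskip\noindent
\emph{Step 3: $2,n-2\notin\mathcal A$.}
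Suppose there is a system of type $\omega_2$ and size $s\le\kappa$. By \eqref{eq:compl} and \eqref{eq:A}, $n-2\notin\mathcal A$. Hence $\kappa\le n-4$ and $n\ge9$. Taking $w=y_1$ gives $t\le2/9$, so $s\ge5$.

Go through $y_1,y_2,\dots,y_s$ in order, keeping a sum $w$, initially $y_1$. \emph{Accept} $y_1$; accept a later $y_i$ and add it to $w$ if $j(w,y_i)=0$, and \emph{reject} it otherwise. At each stage $j(w,\cdot)$ equals $2$ on the accepted points and is at least $1$ on the rejected ones.

If $y_2$ is rejected, then \eqref{eq:A} gives $3/s\le2\mu_1+\mu_2\le4/n$. If $y_2$ is accepted and both $y_3$ and $y_4$ are rejected, it gives $6/s\le2\mu_1+2\mu_2+\mu_3+\mu_4\le8/n$. Both are impossible, as $s\le n-4$ and $n\le12$. So $y_1$, $y_2$ and at least one of $y_3,y_4$ are accepted. Consequently the three heaviest accepted points together weigh at least as much as any set of at most three rejected points.

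Let $r\ge3$ be the final number of accepted points, and let $\sigma$ be their weight. Then $2r\in\mathcal A$, so $2r\le n-3$. By the previous paragraph and \eqref{eq:A},
\[
\frac3{3+\max\{3,s-r\}}\ \le\ \sigma\ \le\ \frac{4r}n-1 .
\]
If $r=3$, this gives $3/8\le1/3$. If $r=4$, it gives $1/2\le5/11$ for $n=11$ and $3/7\le1/3$ for $n=12$. Each is a contradiction.

We now have $5\le\kappa\le n-5$, so $n\in\{10,11,12\}$.

\smallskip\noindent
\emph{Step 4: $n\ne10$.}
If $n=10$, then $\kappa=5$ and $\mathcal A=\{3,\dots,7\}$. Take a system of type $\omega_5$ and size at most $5$. By \eqref{eq:compl} and \eqref{eq:A} with $w=y_1$, we have $2+3t\le5/2$. This contradicts $t\ge1/5$.

\smallskip\noindent
\emph{Step 5: $3,n-3\notin\mathcal A$.}
Suppose there is a system of type $\omega_3$ and size at most $K=n-5$. Join two of its points if $j=0$. Consider an edge of weight $\sigma$, and let $w$ be the sum of its ends, which has type $\omega_6$. If $j(w,y_l)\ge1$ for all $l$, then \eqref{eq:A} gives $1+2\sigma\le18/n$. Otherwise some $w+y_l$ has type $\omega_9$, which forces $n=12$ by Step 3. In that case \eqref{eq:compl} and \eqref{eq:A} give $2+\sigma\le27/12$.

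So every edge has weight at most $7/22$ if $n=11$, and at most $1/4$ if $n=12$. Both bounds are less than $2/K$, so $\nu<1/2$ by Lemma \ref{lem:graph}. But \eqref{eq:A} with $w=y_1$ gives $3t+(1-t-\nu)\le9/n$, whence
\[
\nu\ge\frac2{n-5}+1-\frac9n>\frac12 .
\]

\smallskip\noindent
\emph{Step 6: conclusion.}
We are left with $n=12$, $\kappa=5$ and $\mathcal A=\{4,\dots,8\}$. Take a system of type $\omega_4$ and size at most $5$, and again join two points if $j=0$. The ends of an edge of weight $\sigma$ have a sum of type $\omega_8$. By \eqref{eq:compl} and \eqref{eq:A}, $2+2\sigma\le8/3$, so $\sigma\le1/3$. Now \eqref{eq:A} with $w=y_1$ and Lemma \ref{lem:graph} give
\[
3t-\tfrac13\le\nu\le2(\tfrac13-t).
\]
Hence $t\le1/5$, so all the weights equal $1/5$. Since $\nu>0$ there is an edge, and it has weight $2/5>1/3$. This excludes type $A$.

\subsection{Types $B_n$ with $n\le8$ and $D_n$ with $n\le9$}
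Here $E=\RR^n$ and $n\ge5$. Let $\epsilon_a$ be the sum of the first $a$ standard basis vectors, and call the vectors $(\pm\frac12,\dots,\pm\frac12)$ \emph{spin vectors}. Unopposed points of type $\epsilon_1$ have non-negative inner products, so they cannot form a semistable system. Thus $\epsilon_1\notin\Theta$. Also $\epsilon_2\notin\Theta$, by Proposition \ref{prop:roots}. Take $J\subseteq I$ as in Corollary \ref{cor:IJ}.

\smallskip\noindent
\emph{Step 1: $\Theta$ contains $\epsilon_a$ for at least $\kappa$ values $a\le\max I$, unless the type is $D_n$ and $I$ meets $\{n-1,n\}$.}
We use the blocks and runs from Step 1 of Section \ref{sub:A}. The only change is that the last block $X_\kappa$, which may be empty, must carry the value $0$. If $q=\kappa$, the same indicator vectors work. If $q<\kappa$, omit $X_\kappa$ from the list. We obtain $\kappa-1$ indicator vectors, and one further vector by giving $X_q$ the value $-1$ in the last of these.

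\smallskip\noindent
\emph{Step 2: $\kappa\le n-2\le7$.}
In type $B_n$ this follows from Step 1. In type $D_n$, suppose that $I$ omits at most one node, and let $p=\min J$. Let $q$ be the largest element of $I\cup\{0\}$ with $q<p$ and $q\le n-2$, and put $\omega_0=0$. If $p\le n-2$, then $\omega_p-\omega_q$ has type $\epsilon_1$ or $\epsilon_2$. If $p\ge n-1$ and $q=n-2$, then $2\omega_p-\omega_q$ has type $\epsilon_2$. In the remaining case $q=n-3$, both $n-1$ and $n$ lie in $I$, and $\omega_{n-1}+\omega_n-\omega_q$ has type $\epsilon_2$. In each case the vector lies in $\Theta$ by Corollary \ref{cor:IJ}, a contradiction.

\smallskip\noindent
\emph{Step 3: $\Theta$ contains no spin vector.}
Suppose there is a system of size at most $7$ whose points all have the same spin type. Two spin vectors which agree in exactly $a$ coordinates have inner product $a/2-n/4$, and their sum has $a$ non-zero entries, all $\pm1$. So for unopposed points $a\ge3$. In type $D_n$, the two vectors lie in the same orbit if and only if $a\equiv n\pmod 2$.

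If $n\le6$ or the type is $D_8$, all inner products in the system are non-negative, which is impossible. If $n=7$, then $4F(y_1)\ge7t-(1-t)>0$, which is also impossible.

In types $B_8$ and $D_9$ the only possible negative inner product is $-1/2$, respectively $-3/4$. Join two points if their inner product is negative. In both cases $F(y_1)\le0$ gives $\nu\ge3t\ge3/7$. By Lemma \ref{lem:graph} with $K=7$, we reach a contradiction once we show that every edge has weight $\sigma\le1/4$.

The sum $w$ of the ends of an edge has type $\epsilon_3$. The numbers $\ip w{y_l}$ lie in $\{\pm\frac12,\pm\frac32\}$, and they equal $\frac32$ at the two ends. If none equals $-\frac32$, then $F(w)\le0$ gives $\sigma\le1/4$. In type $B_8$ this always happens, since $\ip w{y_l}\ge-1$ by \eqref{eq:concave}.

In type $D_9$, suppose that $\ip w{y_l}=-\frac32$. The type of $w'=w+y_l$ arises from that of $y_l$ by three sign changes, so it is the other spin type. Hence $\ip{w'}{y_i}\ge-\frac14$ for all $i$. At the two ends of the edge this inner product is at least $\frac32-\frac34=\frac34$, by \eqref{eq:concave}. So $F(w')\le0$ again gives $\sigma\le1/4$.

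\smallskip\noindent
\emph{Step 4: conclusion.}
In type $D_n$, Step 3 shows that $J$ misses $\{n-1,n\}$. So does $I$: otherwise $\Theta$ would contain a spin vector $\omega_j-\omega_p$ with $j\in J$ and $p\ge n-1$. Thus Step 1 applies in both types, and gives at least $\kappa$ values of $a$ between $3$ and $7$. Hence $\kappa=5$ and $\epsilon_3\in\Theta$.

Inner products of unopposed points of type $\epsilon_3$ are integers, and they are at least $-1$ because $\epsilon_2\notin\Theta$. Take a system of type $\epsilon_3$ and size at most $5$, and join two points if their inner product is $-1$. Since $F(y_i)\le0$, the neighbours of $y_i$ have weight at least $3\mu_i$.

Let $w$ be the sum of the ends of an edge. Then $\ip w{y_l}$ is an integer at least $-2$, and it equals $2$ at the two ends. If the value $-2$ does not occur, then $F(w)\le0$ shows that the edge has weight at most $1/3$. If $\ip w{y_l}=-2$, call the triple formed by the edge and $y_l$ \emph{special}. In this case $w'=w+y_l$ has type $\epsilon_3$, and $f_{w'}$ is at least $1$ on the triple and at least $-1$ on the other points. So a special triple has weight at most $1/2$. In particular, every edge has weight less than $1/2$.

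Suppose there is a special triple. At most two points lie outside it, and their total weight is at least $1/2$, so they are not joined to each other. All their neighbours lie in the triple, so each of them has weight at most $1/6$. This is absurd. Hence every edge has weight at most $1/3$. Lemma \ref{lem:graph} with $K=5$ now gives $\nu<2/5<3t$, a contradiction.

\subsection{Type $E_6$}
Let the roots have squared length $2$. The weights of squared length $4/3$ form the orbits of $\omega_1$ and $\omega_6$. A semistable system of type $\omega_1$ contains two points with negative inner product. This product is $-2/3$, and their sum $w$ has type $\omega_6$. Each $\ip w{y_i}$ lies in $\{\frac23,-\frac13,-\frac43\}$. The last two values would make $w+y_i$ of root type or zero. So $F(w)>0$, a contradiction. Hence $\Theta$ contains no weight of squared length $4/3$. By Proposition \ref{prop:roots} it does not contain $\omega_2$ either.

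Thus $J\subseteq\{3,4,5\}$, while $I$ omits at most one node. The vectors
\[
\omega_3-\omega_1,\quad\omega_3-\omega_2,\quad\omega_5-\omega_6,\quad\omega_5-\omega_2,\quad\omega_4-\omega_3,\quad\omega_4-\omega_5
\]
all have squared length $4/3$. By Corollary \ref{cor:IJ}, $\Theta$ contains one of the first two if $3\in J$, one of the next two if $5\in J$, and one of the last two if $J=\{4\}$. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

\section{Extensions}\label{sec:ext}

\subsection{Quasi-states and rational centres}
We now use the terminology of \cite{BMR}. Let $G$ be a semisimple group over an algebraically closed field, and let $\Delta(K)$ be its spherical building over $K=\QQ$ or $\RR$.

\begin{cor}\label{cor:states}
Suppose that each simple factor of $G$ has type $A_n$ $(n\le11)$, $B_n$ or $C_n$ $(n\le8)$, $D_n$ $(n\le9)$, $E_6$, $F_4$ or $G_2$. Let $\Sigma$ be a convex polyhedral subset of finite type in $\Delta(K)$ which is not completely reducible. Then $\Sigma$ has a $G$-centre. Hence there is a bounded integral quasi-state, fixed by $N_G(\Sigma)$, which has local maxima on the cone of cocharacters over $\Sigma$ and is admissible at them.
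\end{cor}

\begin{proof}
The cone over $\Sigma$ meets each chamber in a polyhedral cone defined over $K$. Let $C\subseteq V$ be the union of the corresponding real cones. Passing to real cones commutes with intersecting with a face. So $C$ is convex and has the same $K$-points as the original cone. Any opposite of a $K$-point is a $K$-point, so $C$ has an unopposed point.

Since $\Sigma$ is of finite type, the sets $C\cap c$ have only finitely many images in the model chamber. A convergent sequence in $C$ eventually lies in chambers containing its limit. Passing to a subsequence on which the image of $C\cap c$ is constant, we see that the limit lies in $C$. So $C$ is closed.

By Theorem \ref{thm:main}, $N_G(\Sigma)$ fixes some $v\in C\setminus\{0\}$. As $G$ preserves the types of vertices, $N_G(\Sigma)$ fixes pointwise the smallest face of $V$ containing $v$. This face meets $C$ in a non-zero polyhedral cone defined over $K$, and any non-zero $K$-point of that cone gives a $G$-centre. The last assertion follows from \cite[Thm.\ 4.5]{BMR}.
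\end{proof}

\subsection{Other fields and other types}
Theorem \ref{thm:main} refers only to the Coxeter type of $\Delta$. It therefore applies to the building of a semisimple group over any field whose relative root system has components of the listed types. The centre it provides is also fixed by the graph and field automorphisms which stabilize $\Sigma$.

Apart from $H_3$, which is covered by \cite{BL}, the irreducible types not treated here are $A_n$ with $n\ge12$, $B_n$ with $n\ge9$, $D_n$ with $n\ge10$, $E_7$, $E_8$ and $H_4$. Section \ref{sec:minimal} still restricts a counterexample of least dimension in these buildings. Its Weyl group is irreducible. Unless this group has type $H_4$, the counterexample contains an isometric copy of a $4$-simplex of its own Coxeter complex. Our estimates in Section \ref{sec:main} are not strong enough to exclude this in higher rank.

\end{document}
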